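\documentclass[10pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{korr}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\QED}{\hfill$\Box$}

\begin{document}

\title[The infimum of a Gaussian process and Parisian ruin]{On the infimum of a Gaussian process and Parisian ruin with a fixed delay}
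\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} For a risk process $R_u(t)=u+ct-X(t)$ with Gaussian claims, Parisian ruin with a fixed delay is governed by the probability
\[
\pk{X(t)\ge f(t)\ \text{for all } t\in K}
\]
that $X$ stays above a barrier. The leading term of its logarithm is the value of an obstacle problem, which has an optimal measure $\mu$. We determine the next term. For every continuous Gaussian process it is equivalent, up to absolute constants, to a small ball problem with an optimised weight. For fields of any finite smoothness $H>0$, any compact $K\subset\R^d$ and any barrier, it is comparable to the number of dyadic cubes $Q$ with $\ell(Q)^H\mu(Q)\ge1$. At a high level $u$ we find the exact coefficient of $u^{d/(d+H)}$, which depends only on the absolutely continuous part of $\mu$. Nothing is assumed about the contact set or the sign of the correlations. As an application we obtain a three-term expansion for the logarithm of the Parisian ruin probability.

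\section{Introduction}

Let $X(t)$, $t\ge0$, denote the claims paid by an insurer up to time $t$. With initial capital $u\ge 0$ and premium rate $c>0$, the surplus is $R_u(t)=u+ct-X(t)$. Under the Parisian rule of \cite{DW08,CP11}, ruin is declared only after the surplus has been negative for a time $T>0$. The probability that such a period starts by time $S>0$ is
\[
\mathcal P_S(u,T)=\pk{\inf_{t\in[0,S]}\sup_{s\in[t,t+T]}R_u(s)<0}.
\]
For Gaussian $X$, D\c ebicki, Hashorva and Ji \cite{DHJ16} found its exact asymptotics when the delay tends to zero fast enough as $u\to\infty$. For a fixed delay and a convex variance function they obtained a lower bound and the logarithmic rate. They singled out the tail of the infimum of a non-stationary Gaussian process as the obstacle to further progress, and computed this tail for Brownian motion. The two problems in fact agree up to a power of $u$.

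\begin{prop}\label{P1}
Let $X$ be a centered Gaussian process with continuous sample paths, stationary increments and $X(0)=0$. Suppose that its variance function $\sigma^2$ has a positive continuous derivative on $(0,S+T]$, and that $\sigma^2(t)=O(t^\gamma)$ as $t\downarrow0$ for some $\gamma>0$. Then
\[
\log \mathcal P_S(u,T)=\log\pk{\inf_{t\in[S,S+T]}\bigl(X(t)-ct\bigr)>u}+O(\log u),\quad u\to\infty .
\]
\end{prop}

We are thus led to study, for a centered Gaussian process on a compact set $K$ and a continuous barrier $f$, the quantity
\[
\Pi(f)=-\log\pk{X(t)\ge f(t)\ \text{for all }t\in K}.
\]
For a constant barrier $u$, it is shown in \cite{AMS14} that $\Pi(u)\sim u^2/(2\sigma_*^2)$. Here $\sigma_*^2$ is the least variance of $\int X\,d\mu$ over probability measures $\mu$ on $K$, and a minimiser $\mu_*$ is called an optimal measure. The correction $\Pi(u)-u^2/(2\sigma_*^2)$ is much less well understood. For a class of very smooth processes $\mu_*$ has finite support, and the exact asymptotics is known \cite{CS18}. Wu, Chakrabarty and Samorodnitsky \cite{WCS19} related the correction to small ball probabilities and estimated it for certain non-smooth processes. Overshoots and the location of the minimum are treated in \cite{HN26}. The closest earlier work is \cite{DHN26}. It gives exact asymptotics for finite contact sets under local assumptions, and the order of the correction for fractional Brownian motion (fBm) with Hurst index below $1/2$.

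In this paper we determine the correction without any structural assumption on the optimal measure. There are three results, of decreasing generality and increasing precision.
\begin{itemize}
\item For \emph{every} continuous Gaussian process and every barrier, the correction is equivalent to a weighted small ball problem (Theorem \ref{T1}).
\item For fields of finite smoothness, on every compact subset of $\R^d$, it is comparable to an explicit count of dyadic cubes (Theorem \ref{T2}). In particular, it amounts to a polynomial prefactor if and only if the optimal measure has finite support.
\item For such fields with an isotropic principal part, we find the exact coefficient of $u^{d/(d+H)}$, which is the largest possible order, and the profile of the conditioned field (Theorem \ref{T3}).
\end{itemize}
These results concern the logarithm of the probability. We do not obtain the probability itself up to a factor $1+o(1)$, and for a purely singular optimal measure we obtain only the order of the correction.

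Several ideas come from elsewhere. Bounding a one-sided probability from below by a shift and a tube is standard; see \cite{WCS19,FFN21}, and \cite{KLL94} for shifted balls. Our converse adapts the symmetrisation argument of Milman and Pajor \cite{MP00}. Rotations of two independent copies are also used in \cite{Li99}, and related Gaussian inequalities for non-symmetric convex sets appear in \cite{NT25}. Adaptive dyadic partitions go back to \cite{BS67}, and \cite{LLS06} contains related estimates for small balls in $L_q(\mu)$. The constant in Theorem \ref{T3} is obtained by superadditivity, as small ball constants are \cite{LS05}. The resulting formula has the form of Zador's law in quantization \cite{GL00}.

Section 2 introduces the notation and the assumptions, and Section 3 states the main results. All proofs are in Section 4, apart from one lemma which is placed in the Appendix (Section 5).

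\section{Preliminaries}

Let $\{X(t),t\in K\}$ be a centered Gaussian process with covariance $\Sigma$ and a.s.\ continuous sample paths on a compact metric space $K$. Inequalities between functions are meant to hold on all of $K$. We write $\M$ and $\M_+$ for the finite signed and the finite non-negative measures on $K$, and $|\mu|=\mu(K)$ for $\mu\in\M_+$. Put
\[
\ip{h}{\nu}=\int h\,d\nu,\qquad \En(\nu)=\Var\ip{X}{\nu},\qquad \Sigma\nu(t)=\int\Sigma(t,s)\,\nu(ds).
\]
The Cameron--Martin space $\HH$ consists of the $h\in C(K)$ for which $\|h\|_\HH=\sup\{\ip h\nu:\En(\nu)\le1\}$ is finite. The scalar product of $h$ and $\Sigma\nu$ in $\HH$ is $\ip h\nu$. The weighted small ball function is
\[
\phi(m)=-\log\pk{|X|\le m}\in[0,\infty],\qquad m\in C(K).
\]
A subscript indicates the process when there are several. We use three classical facts; see \cite{Bog98,Bor74}.

{\bf G1.} The law of $X$ is log-concave. Hence $\Pi$ and $\phi$ are convex on $C(K)$. By Fatou's lemma they are also lower semicontinuous.

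{\bf G2.} For measurable $F\ge0$ and $\nu\in\M$ we have $\E{F(X)}=\E{F(X+\Sigma\nu)e^{-\ip X\nu-\En(\nu)/2}}$. For $h\in\HH$ we have $\pk{|X-h|\le m}\ge\exp(-\frac12\|h\|_\HH^2-\phi(m))$.

{\bf G3.} If $\En_X\le\En_{X'}$, then $X'$ has the law of the sum of $X$ and an independent continuous centered Gaussian process, and $\phi_X\le\phi_{X'}$.

The large deviation rate of a barrier $f\in C(K)$ is
\[
I(f)=\sup_{\mu\in\M_+}J_f(\mu),\qquad J_f(\mu)=\ip f\mu-\tfrac12\En(\mu).
\]
It satisfies $I(uf)=u^2I(f)$ for $u>0$, and $I(1)=1/(2\sigma_*^2)$. Our main tool is the functional
\begin{equation}\label{W}
\W(\mu)=\inf_{y\in C(K)}\Lambda(\mu,y),\qquad
\Lambda(\mu,y)=-\log\E{e^{-\ip{X+y}{\mu}};\ X+y\ge0},\qquad\mu\in\M_+ .
\end{equation}
Clearly $\W\ge0$. By {\bf G2}, for all $f\in C(K)$ and $\mu\in\M_+$,
\begin{equation}\label{CM}
\Pi(f)=J_f(\mu)+\Lambda(\mu,\Sigma\mu-f).
\end{equation}

For the explicit results $K$ is a compact subset of $\R^d$. Fix $H>0$, which may exceed $1$, and set
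\[
\beta=H+\frac d2,\qquad\theta=\frac d{d+H},\qquad
\|\nu\|_r^2=(2\pi)^{-d}\int|\hat\nu(\xi)|^2(1+|\xi|^2)^r\,d\xi .
\]

{\bf Assumption A1.} There is $A\ge1$ such that $A^{-1}\|\nu\|_{-\beta}^2\le\En(\nu)\le A\|\nu\|_{-\beta}^2$ for all $\nu\in\M$.

This says that $\HH$ is the restriction to $K$ of the Sobolev space of order $\beta$. In particular $\|h\|_\HH\le A^{1/2}\|h\|_\beta$. The second assumption fixes the principal part of the covariance.

{\bf Assumption A2.} There is a positive function $a\in C^\infty(\R^d)$ such that for every $\ve>0$ and some $C_\ve$,
\[
\bigl|\En(\nu)-\|a\nu\|_{-\beta}^2\bigr|\le\ve\|\nu\|_{-\beta}^2+C_\ve\|\nu\|_{-\beta-1}^2,\qquad\nu\in\M .
\]

Neither assumption requires stationarity. Under {\bf A1} we have $\En(\mu)\ge C^{-1}|\mu|^2$ on $\M_+$, and $J_f$ is weakly continuous and strictly concave. So $J_f$ has a unique maximiser $\mu_f\in\M_+$, the \emph{optimal measure} of $f$. It is characterised by the first two of the relations
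\begin{equation}\label{KKT}
\Sigma\mu_f\ge f,\qquad\ip{\Sigma\mu_f-f}{\mu_f}=0,\qquad I(f)=\tfrac12\En(\mu_f).
\end{equation}
We have $\mu_{uf}=u\mu_f$ and $\mu_1=\mu_*/\sigma_*^2$. Every $\mu\in\M_+$ is the optimal measure of some barrier, namely $f=\Sigma\mu$.

Let $V$ be the Mat\'ern field with $\En_V(\nu)=\|\nu\|^2_{-\beta}$, and let $\lambda_L$ be Lebesgue measure on $[0,L]^d$. Define
\begin{equation}\label{kappa}
\kappa_{d,H}=\lim_{u\to\infty}u^{-\theta}\,\W_V(u\lambda_1).
\end{equation}
The proof of Theorem \ref{T3} shows that this limit exists and lies in $(0,\infty)$.

We close this section with a criterion that covers the usual risk models.

\begin{prop}\label{P2}
Let $X$ be a centered continuous Gaussian field on $\R^d$ with stationary increments and
\[
\En(\nu)=(2\pi)^{-d}\int|\hat\nu(\xi)-\hat\nu(0)|^2F(d\xi),\qquad\int\min(1,|\xi|^2)F(d\xi)<\infty .
\]
Suppose that outside a bounded set $F$ has a density equal to $(a^2+o(1))|\xi|^{-d-2H}$ as $|\xi|\to\infty$, where $a>0$ is a constant. Then {\bf A1} and {\bf A2} hold on every compact set $K$ that does not contain $0$.
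\end{prop}

\section{Main Results}

\subsection{Arbitrary Gaussian processes}

Define
\[
\Xi(f)=\inf_{h\in\HH}\Bigl\{\tfrac12\|h\|_\HH^2+\phi(h-f)\Bigr\},\qquad
\B(\mu)=\inf_{m\in C(K)}\bigl\{\ip m\mu+\phi(m)\bigr\}.
\]
Both involve only centered small ball probabilities. The first is the cost of the best strategy that shifts $X$ by a fixed function and confines the fluctuations to a symmetric tube.

\begin{theo}\label{T1}
Let $X$ be any centered Gaussian process with a.s.\ continuous sample paths on a compact metric space $K$, and let $f\in C(K)$.\\
(i) We have $\frac12\Xi(\sqrt2f)\le\Pi(f)\le\Xi(f)$. Hence, if $I(f)<\infty$ and $\Delta=\Xi-I$, then
\[
\tfrac12\Delta(\sqrt2 f)\le\Pi(f)-I(f)\le\Delta(f).
\]
(ii) We have the exact formula
\begin{equation}\label{dual}
\Pi(f)=\sup_{\mu\in\M_+}\bigl\{J_f(\mu)+\W(\mu)\bigr\},
\end{equation}
and $\frac12\B(\mu)\le\W(\mu)\le\B(\mu)$ for all $\mu\in\M_+$.
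\end{theo}

\begin{remark}
The case $f=0$ concerns persistence probabilities. Suppose that $A^{-1}\En_{X'}\le\En_X\le A\En_{X'}$. Replacing $h$ by $\sqrt A\,h$ and using {\bf G3} gives $\Xi_X(0)\le A^2\Xi_{X'}(0)$. Therefore
\[
\pk{X\ge0}\ge\pk{X'\ge0}^{2A^2}.
\]
Unlike Slepian's lemma, this requires no pointwise ordering of the covariances.
\end{remark}

\subsection{The order of the correction}

A dyadic cube is a set $Q=2^{-j}(k+[0,1)^d)$ with $k\in\mathbb Z^d$ and \emph{level} $j\ge0$. Its side is $\ell(Q)=2^{-j}$. For $\mu\in\M_+$ put
\[
N(\mu)=\#\bigl\{\text{dyadic cubes } Q:\ \ell(Q)^H\mu(Q)\ge1\bigr\}.
\]
Roughly, $\ell(Q)^H$ is the size of the fluctuations that $X$ develops at the scale of $Q$. The cube is counted when the weight $e^{-\ip X\mu}$ in \eqref{W} forces these fluctuations to be suppressed.

\begin{theo}\label{T2}
Suppose that {\bf A1} holds. There is a constant $C$, depending only on $d$, $H$, $A$ and the diameter of $K$, such that for all $f\in C(K)$ and $g\in\HH$,
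\[
C^{-1}N(\mu_f)\le\Pi(f+g)-I(f)-\ip g{\mu_f}\le C\bigl(N(\mu_f)+1\bigr)+\|g\|_\HH^2 .
\]
\end{theo}

The estimate is not asymptotic, and it is uniform in the barrier and in the shape of $K$. For high levels it gives the following.

\begin{korr}\label{C1}
Suppose that {\bf A1} holds and $\mu_f\ne0$. Put $D(u)=\Pi(uf)-u^2I(f)$. As $u\to\infty$:\\
(i) $C^{-1}\log u\le D(u)\le Cu^\theta$ for some $C$.\\
(ii) If $\mu_f$ has finite support, then $D(u)\asymp\log u$. Otherwise $D(u)/\log u\to\infty$.\\
(iii) If $\delta>0$ and balls of radius $r\le1$ centered on the support of $\mu_f$ have measure $\asymp r^\delta$, then $D(u)\asymp u^{\delta/(\delta+H)}$.
\end{korr}

\begin{remark}
Let $X$ be L\'evy's Brownian motion on the shell $K=\{1\le|t|\le2\}\subset\R^d$, $d\ge2$. If $\mu$ is the uniform law on the unit sphere, then $2\Sigma\mu(t)=1+\int(|t|-|t-s|)\mu(ds)$ is a positive non-decreasing function of $|t|\ge1$. Hence $\mu_*=\mu$ by \eqref{KKT}, and
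\[
-\log\pk{\inf_KX\ge u}-\frac{u^2}{2\sigma_*^2}\asymp u^{(2d-2)/(2d-1)} .
\]
\end{remark}

\subsection{Exact second-order asymptotics}

\begin{theo}\label{T3}
Suppose that {\bf A1} and {\bf A2} hold. Let $f\in C(K)$ and $g\in\HH$, and let $\rho$ be the density of the absolutely continuous part of $\mu_f$. Then, as $u\to\infty$,
\begin{equation}\label{main}
\Pi(uf+g)=u^2I(f)+u\ip g{\mu_f}+\Bigl(\kappa_{d,H}\int_K(a\rho)^{\theta}dt+o(1)\Bigr)u^{\theta}.
\end{equation}
Moreover, for every $\psi\in C(K)$, conditionally on $\{X\ge uf+g\}$,
\begin{equation}\label{profile}
u^{1-\theta}\int\psi\,(X-uf-g)\,d\mu_f\ \longrightarrow\ \theta\kappa_{d,H}\int_K\psi\,(a\rho)^\theta dt\quad\text{in probability}.
\end{equation}
\end{theo}

Thus, where $\rho>0$, the conditioned field lies above the barrier at an average height $\theta\kappa_{d,H}a^\theta(u\rho)^{-H/(d+H)}$. Atoms, surface measures and free boundaries of $\mu_f$ do not contribute to the coefficient of $u^\theta$.

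\begin{remark}
Let $X$ be Brownian motion on $[1,2]$ and let $\mu_f$ be Lebesgue measure, with $f=\Sigma\mu_f$. Then \eqref{CM} and the Feynman--Kac formula identify $\kappa_{1,1/2}$ with the lowest Dirichlet eigenvalue of $-\frac12\partial_x^2+x$ on $(0,\infty)$. This equals $2^{-1/3}|a_1|$, where $a_1$ is the largest zero of the Airy function; compare \cite{FS05}.
\end{remark}

We now return to the risk process.

\begin{korr}\label{C2}
Let $X$ satisfy the assumptions of Proposition \ref{P2} with $d=1$ and some $H>0$. Suppose that $\sigma^2$ has a positive continuous derivative on $(0,S+T]$. Let $\mu_*$ and $\sigma_*^2$ refer to $K=[S,S+T]$, and let $\rho_*$ be the density of the absolutely continuous part of $\mu_*$. Then, as $u\to\infty$,
\[
-\log\mathcal P_S(u,T)=\frac{u^2}{2\sigma_*^2}+\frac{cu}{\sigma_*^2}\int t\,\mu_*(dt)
+\Bigl(\kappa_{1,H}\int_S^{S+T}\Bigl(\frac{a\rho_*(t)}{\sigma_*^2}\Bigr)^{\frac1{1+H}}dt+o(1)\Bigr)u^{\frac1{1+H}} .
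\]
The last term is $O(\log u)$ if $\mu_*$ has finite support, and is of exact order $N(u\mu_*/\sigma_*^2)$ otherwise.
\end{korr}

\begin{remark}
For standard fBm $a^2=\Gamma(2H+1)\sin(\pi H)$, and $\mu_*$ is computed in \cite{HN26}. The corollary also covers sums of independent fBm's, with $H$ the smallest index. Their variance need be neither convex nor concave.
\end{remark}

\section{Proofs}

Below, $C$ denotes positive constants that may change from line to line, and $\mathcal N$ is a standard normal random variable. Theorem \ref{T1} and Lemma \ref{LA} are proved independently of the other results and are used throughout.

\subsection{Proof of Proposition \ref{P1}}

For $t\in[0,S]$ consider $X_t(s)=X(t+s)$ on $K=[0,T]$, and use the subscript $t$ for the quantities attached to this process. Put $f_{t,u}(s)=u+c(t+s)$. For $\nu\in\M_+$,
\[
\En_t(\nu)=|\nu|\int\sigma^2(t+s)\,\nu(ds)-\frac12\iint\sigma^2(|s-s'|)\,\nu(ds)\nu(ds').
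\]
The function $\sigma^2$ is increasing, and its derivative is bounded below on $[S/2,S+T]$. So for some $\eta>0$,
\begin{equation}\label{shift}
\En_S(\nu)-\En_t(\nu)\ge\eta(S-t)|\nu|^2,\qquad t\in[0,S].
\end{equation}
In particular $\eta S|\nu|^2\le\En_S(\nu)\le C|\nu|^2$. Taking for $m$ a large constant in the definition of $\B$ gives $0\le\W_S(\nu)\le C(1+|\nu|)$.

By \eqref{dual}, $p(u)=\Pi_S(f_{S,u})$ is therefore finite for all $u$, and $p(u)\asymp u^2$ as $u\to\infty$. Being convex, $p$ is continuous, and so
\[
e^{-p(u)}=\pk{\inf_{t\in[S,S+T]}\bigl(X(t)-ct\bigr)>u}\le\mathcal P_S(u,T).
\]
Choose $\nu$ that attains the supremum in \eqref{dual} for $p(u)$ up to an error of $1$. The bounds above give $|\nu|\asymp u$.

The law of $Z=X_t-X(t)$ does not depend on $t$. For $t>0$ put $\xi=X(t)/\sigma(t)$, and write $Z=Z'+\xi e$ with $Z'$ independent of $\xi$ and $|e|\le\sigma(T)$. Then $X_t=Z'+\xi(e+\sigma(t))$. By Lemma \ref{LA}(c),(f), both $\W_t(\nu)$ and $\W_Z(\nu)$ are within $C\log u$ of $\W_{Z'}(\nu)$. Also $X_0=Z$ in law. Hence $\W_t(\nu)\ge\W_S(\nu)-C\log u$ for all $t\in[0,S]$.

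We now use the same $\nu$ in \eqref{dual} for $X_t$. By \eqref{shift}, for large $u$ and uniformly in $t$,
\[
\Pi_t(f_{t,u-1/u})\ge p(u)-1-\frac{|\nu|}u+(S-t)|\nu|\Bigl(\frac\eta2|\nu|-c\Bigr)-C\log u\ge p(u)-C\log u .
\]

Finally, take a grid in $[0,S]$ with mesh $u^{-k}$. By the inequalities of Dudley and Borell--TIS, we can fix $k$ so large that, outside an event of probability $e^{-u^3}$, the process $X(s)-cs$ varies by at most $1/u$ over distances $u^{-k}$ in $[0,S+T]$. Outside this event, Parisian ruin implies $X_t\ge f_{t,u-1/u}$ for some grid point $t$. Thus $\mathcal P_S(u,T)\le u^Ce^{-p(u)}+e^{-u^3}$, and the claim follows. \QED

\subsection{Proof of Proposition \ref{P2}}

Fix $\ve\in(0,1)$. Choose $M$ such that on $\{|\xi|>M\}$ the density of $F$ is within a factor $1\pm\ve$ of $a^2(1+|\xi|^2)^{-\beta}$. On this set we use
\[
\bigl||\hat\nu(\xi)-\hat\nu(0)|^2-|\hat\nu(\xi)|^2\bigr|\le\ve|\hat\nu(\xi)|^2+(1+\ve^{-1})|\hat\nu(0)|^2 .
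\]
Inserting a smooth cut-off equal to $1$ near $K$ shows that $|\hat\nu(0)|\le C\|\nu\|_{-\beta-1}$, and that $|\hat\nu(\xi)-\hat\nu(0)|\le C_M|\xi|\,\|\nu\|_{-\beta-1}$ for $|\xi|\le M$. So the region $|\xi|\le M$ contributes at most $C_M\|\nu\|^2_{-\beta-1}$ to each of $\En(\nu)$ and $\|\nu\|^2_{-\beta}$. This proves {\bf A2} and the upper bound in {\bf A1}.

If the lower bound fails, there are $\nu_n\in\M$ with $\|\nu_n\|_{-\beta}=1$ and $\En(\nu_n)\to0$. By Rellich's theorem a subsequence converges in $\|\cdot\|_{-\beta-1}$ to a distribution $\nu$ supported in $K$. By {\bf A2}, $\nu\neq0$. By Fatou's lemma $\hat\nu(\xi)=\hat\nu(0)$ for all large $|\xi|$, and hence for all $\xi$ by analyticity. So $\nu$ is a multiple of $\delta_0$, which contradicts $0\notin K$. \QED

\subsection{Proof of Theorem \ref{T1}}

Let $W,Z$ be independent copies of $X$. Then $(W+Z)/\sqrt2$ and $(W-Z)/\sqrt2$ are also independent copies of $X$.

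\underline{(i)} The event $\{|X-h|\le h-f\}$ implies $X\ge f$. So {\bf G2} gives $\Pi(f)\le\Xi(f)$.

For the converse, assume $\Pi(f)<\infty$. Both variables $(W\pm Z)/\sqrt2$ lie above $f$ if and only if $|Z|\le W-\sqrt2f$. Hence
\[
e^{-2\Pi(f)}=\E{e^{-\phi(W-\sqrt2f)}}.
\]
Let $\mathbb Q$ be the probability measure with density $e^{2\Pi(f)-\phi(W-\sqrt2f)}$ with respect to $\mathbb P$. This density is bounded, so $h=\mathbb E_{\mathbb Q}W$ exists in $C(K)$. Let $\mathrm{Ent}$ be the relative entropy of $\mathbb Q$ with respect to $\mathbb P$. By {\bf G1} and Jensen's inequality,
\[
\mathrm{Ent}=2\Pi(f)-\mathbb E_{\mathbb Q}\,\phi(W-\sqrt2f)\le2\Pi(f)-\phi(h-\sqrt2f).
\]
On the other hand, for every $\nu\in\M$ the entropy inequality gives
\[
\mathrm{Ent}\ge\mathbb E_{\mathbb Q}\ip W\nu-\log\E{e^{\ip W\nu}}=\ip h\nu-\tfrac12\En(\nu).
\]
Thus $h\in\HH$ and $\mathrm{Ent}\ge\frac12\|h\|_\HH^2$. Together these bounds give $2\Pi(f)\ge\Xi(\sqrt2f)$. The statement about $\Delta$ follows because $I(\sqrt2f)=2I(f)$.

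\underline{(ii)} Let $\Pi^*(\nu)=\sup_f\{\ip f\nu-\Pi(f)\}$ for $\nu\in\M$. Since $\Pi$ is non-decreasing and not identically infinite, $\Pi^*(\nu)=\infty$ unless $\nu\in\M_+$. For $\mu\in\M_+$, identity \eqref{CM} gives $\Pi^*(\mu)=\frac12\En(\mu)-\W(\mu)$. So \eqref{dual} follows from {\bf G1} and the Fenchel--Moreau theorem.

By the symmetry of $X$,
\[
e^{-\Lambda(\mu,m)}\ge e^{-\ip m\mu}\,\E{\cosh\ip X\mu;\ |X|\le m}\ge e^{-\ip m\mu-\phi(m)},
\]
which proves $\W\le\B$. Next, apply \eqref{W} to both copies $(W\pm Z)/\sqrt2$ and integrate over $Z$. With $m=W+\sqrt2y$ this gives
\[
e^{-2\Lambda(\mu,y)}=\E{e^{-\sqrt2\ip m\mu-\phi(m)}}\le e^{-\B(\mu)},
\]
because $m\ge0$ whenever $\phi(m)<\infty$. Hence $\W\ge\B/2$. \QED

\subsection{Proof of Theorem \ref{T2}}

In this subsection distances in $\R^d$ are taken in the maximum norm. The theorem follows from two lemmas.

\begin{lem}\label{L1}
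Under {\bf A1}, $\W(\mu)\ge C^{-1}N(\mu)$ for all $\mu\in\M_+$.
\end{lem}

{\bf Proof of Lemma \ref{L1}:} Go through the cubes counted by $N(\mu)$ in order of increasing side. Select $Q$ if its distance from all cubes selected before is at least $\ell(Q)$. Then:
\begin{itemize}
\item the distance between two selected cubes is at least the larger of their sides;
\item every counted cube $Q$ is within distance $\ell(Q)$ of a selected cube of side at most $\ell(Q)$.
\end{itemize}
Enumerate the selected cubes as $Q_1,\dots,Q_n$, with centers $t_i$ and sides $\ell_i$, so that $t_i$ is a center farthest from $\{t_1,\dots,t_{i-1}\}$. Let $r_i$ be the minimum of this distance and $1$, with $r_1=1$. The sequence $r_i$ is non-increasing and $r_i\ge\ell_i$. For $k<i$,
\[
\dist(Q_i,Q_k)\ge\max\bigl\{\ell_i\vee\ell_k,\ |t_i-t_k|-\ell_i\vee\ell_k\bigr\}\ge r_i/2 .
\]

We first show that
\begin{equation}\label{count}
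N(\mu)\le C\,\#\{(i,j):\ell_i\le2^{-j}\le r_i\}\le C\sum_{i=1}^n\bigl(1+\log_2(r_i/\ell_i)\bigr).
\end{equation}
Let $Q$ be a counted cube of side $\ell=2^{-j}$, and let $Q_k$ be a selected cube with $\ell_k\le\ell$ within distance $\ell$ of $Q$. By the choice of the enumeration there is an $i$ with $r_i\ge\ell$ and $|t_i-t_k|<\ell$. Either $i=k$, or $\ell_i\le\dist(Q_i,Q_k)<\ell$. In both cases $\ell_i\le2^{-j}\le r_i$, and $t_i$ is within distance $3\ell$ of $Q$. So each pair $(i,j)$ arises from at most $C$ cubes $Q$, which proves \eqref{count}.

Put $U_i=\int_{Q_i}X\,d\mu$, and let $v_i^2$ be the conditional variance of $U_i$ given $U_1,\dots,U_{i-1}$. Mollification at scale $r_i$ gives a smooth function $\zeta_i$ that equals $1$ on $Q_i$, vanishes on $Q_1,\dots,Q_{i-1}$, and satisfies $\|\zeta_i\|_\beta\le Cr_i^{-H}$. Now $v_i^2=\En(\nu)$ for a measure of the form $\nu=\mu|_{Q_i}-\sum_{k<i}b_k\mu|_{Q_k}$. Therefore
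\[
v_i\ge\frac{\ip{\zeta_i}\nu}{\|\zeta_i\|_\HH}\ge C^{-1}\mu(Q_i)r_i^H\ge C^{-1}(r_i/\ell_i)^H .
\]
On $\{X+y\ge0\}$ we have $\ip{X+y}\mu\ge\sum_i|U_i+\int_{Q_i}y\,d\mu|$. Moreover, for all real $x$ and $v>0$,
\[
\E{e^{-|x+v\mathcal N|}}\le\E{e^{-v|\mathcal N|}}\le(1+v)^{-1/C}.
\]
Conditioning successively, we obtain for every $y\in C(K)$
\[
\Lambda(\mu,y)\ge C^{-1}\sum_i\log(1+v_i)\ge C^{-1}\sum_i\bigl(1+\log_2(r_i/\ell_i)\bigr).
\]
The claim follows from \eqref{count}. \QED

\begin{lem}\label{L2}
Under {\bf A1}, for every $\mu\in\M_+$ there is an $h\in\HH$ with
\[
\|h\|_\HH^2+\ip h\mu+\phi(h)\le C(N(\mu)+1).
\]
\end{lem}

{\bf Proof of Lemma \ref{L2}:} \underline{A model field.} Let $\omega$ be a compactly supported orthonormal scaling function on $\R^d$ of regularity greater than $\beta$. For $Q=2^{-j}(k+[0,1)^d)$ put $\omega_Q(t)=\omega(2^jt-k)$. Let $P_j$ be the orthogonal projection onto the span of the $\omega_Q$ of level $j$. By \cite[Chapters 2 and 3]{Mey92} such an $\omega$ exists, and
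\[
\|\nu\|^2_{-\beta}\asymp\|P_0\nu\|_{L^2}^2+\sum_{j\ge0}2^{-2j\beta}\|(P_{j+1}-P_j)\nu\|_{L^2}^2 .
\]
The right-hand side is comparable to $\sum_{j\ge0}2^{-2j\beta}\|P_j\nu\|_{L^2}^2$. This sum equals $\En_Y(\nu)$ for
\[
Y=\sum_Q\ell(Q)^H\xi_Q\,\omega_Q ,
\]
where the $\xi_Q$ are independent standard normal variables. By {\bf A1} and {\bf G3},
\begin{equation}\label{and}
\phi_X(Cm)\le\phi_Y(m),\qquad m\in C(K).
\end{equation}

Let $Y^{(j)}$ be the part of the series coming from levels $0,\dots,j$, with $Y^{(j)}=0$ for $j<0$. By the refinement equation of $\omega$, we have $Y^{(j)}=\sum_{\ell(Q)=2^{-j}}c_Q\omega_Q$, where
\begin{equation}\label{rec}
c_Q=\sum_{\ell(Q')=2\ell(Q)}b_{Q,Q'}\,c_{Q'}+\ell(Q)^H\xi_Q
\end{equation}
and the sum is absent at level $0$. The coefficients $b_{Q,Q'}$ are bounded. There is a constant $B$ such that $b_{Q,Q'}=0$ if $\dist(Q,Q')>B\ell(Q')$, and $\omega_Q(t)=0$ if $\dist(t,Q)>B\ell(Q)$.

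\underline{Heavy cubes.} Let $Q^*$ be the cube concentric with $Q$ of side $(4B+6)\ell(Q)$. Call $Q$ \emph{heavy} if $\ell(Q)^H\mu(Q^*)\ge1$. Comparing the enlarged cubes shows the following.
\begin{equation}\label{clos}
\text{If $Q$ is heavy, $\ell(Q')=2\ell(Q)$ and $\dist(Q,Q')\le B\ell(Q')$, then $Q'$ is heavy.}
\end{equation}
In particular, ancestors of heavy cubes are heavy.

Let $n$ be one plus the number of heavy cubes. Then $n\le C(N(\mu)+1)$. Indeed, if $Q$ is heavy, then $Q^*$ meets a cube $Q''$ of the same level with $\ell(Q'')^H\mu(Q'')\ge1/C_1$, where $C_1$ depends only on $B$ and $d$. Fix an integer $r_0$ with $2^{r_0H}\ge C_1$. The $r_0$-th ancestor of $Q''$ is counted by $N(\mu)$, unless the level of $Q$ is less than $r_0$, and this exception concerns at most $C$ cubes.

Let the \emph{depth} $D(Q)$ be the number of non-heavy cubes among $Q$ and its ancestors. Call $Q$ \emph{relevant} if $\omega_Q$ does not vanish identically on $K$. A cube of depth $r\ge1$ either has a heavy $r$-th ancestor or has level $r-1$. So there are at most $C2^{rd}n$ relevant cubes of depth $r$.

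\underline{A tube for $Y$.} Let $E$ be the event that
\[
|c_Q|\le\ell(Q)^H\ \text{ for all heavy }Q,\qquad|\xi_Q|\le D(Q)\ \text{ for all relevant non-heavy }Q .
\]
Reveal the $\xi_Q$ level by level, and suppose that the conditions hold on the earlier levels. If $Q$ is heavy, then by \eqref{clos} the sum in \eqref{rec} is at most $C\ell(Q)^H$ in absolute value. So the condition on $c_Q$ has conditional probability at least $1/C$, and it implies $|\xi_Q|\le C$. Within a level the conditions are conditionally independent. Hence
\[
\pk{E}\ge C^{-n}\prod_{r\ge1}\pk{|\mathcal N|\le r}^{C2^{rd}n}\ge e^{-Cn}.
\]

Let $\mathcal L$ be the family of maximal non-heavy cubes that meet $K$. These cubes cover $K$, and $\#\mathcal L\le Cn$. Let $t\in L\cap K$, where $L\in\mathcal L$ has level $j$. If $j\ge2$, the parent of $L$ is heavy. So by \eqref{clos} all cubes of level $j-2$ within distance $B2^{2-j}$ of $t$ are heavy. This has two consequences, both of which are trivial for $j\le1$:
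\begin{itemize}
\item on $E$ we have $|Y^{(j-2)}(t)|\le C2^{-jH}$;
\item every cube $Q$ of level $i\ge j-1$ with $\omega_Q(t)\ne0$ has $D(Q)\le i-j+2$.
\end{itemize}
Therefore, on $E$,
\begin{equation}\label{tube}
|Y(t)|\le C2^{-jH}+C\sum_{i\ge j-1}2^{-iH}(i-j+2)\le C\ell(L)^H .
\end{equation}

\underline{The function $h$.} Fix a smooth $\zeta$ with $1_{[0,1]^d}\le\zeta\le1_{[-1,2]^d}$, and let $\zeta_L$ be its rescaling to $L$. Put $h=C_2\sum_{L\in\mathcal L}\ell(L)^H\zeta_L$. For $C_2$ large, \eqref{and} and \eqref{tube} give $\phi_X(h)\le Cn$. Since $\zeta_L$ vanishes outside $L^*$ and $L$ is not heavy, $\ip h\mu\le C\#\mathcal L\le Cn$.

It remains to bound the norm. Let $h_j$ be the part of $h$ coming from the $n_j$ cubes of level $j$. Their bumps have bounded overlap, so $\|h_j\|_r\le C2^{j(r-\beta)}\sqrt{n_j}$ for integers $r\ge0$. By interpolation this holds for all real $r\ge0$. For $i\le j$, the Sobolev scalar product of order $\beta$ of $h_i$ and $h_j$ is thus at most
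\[
\|h_i\|_{2\beta}\|h_j\|_0\le C2^{-(j-i)\beta}\sqrt{n_in_j}.
\]
Summing over $i,j$ gives $\|h\|_\HH^2\le A\|h\|_\beta^2\le C\#\mathcal L\le Cn$. \QED

{\it Proof of Theorem \ref{T2}:} Write $\mu=\mu_f$. By \eqref{dual} and Lemma \ref{L1},
\[
\Pi(f+g)\ge J_{f+g}(\mu)+\W(\mu)\ge I(f)+\ip g\mu+C^{-1}N(\mu).
\]
For the upper bound take $h$ from Lemma \ref{L2}, and use the shift $\Sigma\mu+g+h$ in Theorem \ref{T1}(i). Since $\Sigma\mu\ge f$, we obtain
\[
\Pi(f+g)\le\tfrac12\|\Sigma\mu+g+h\|_\HH^2+\phi(h)\le I(f)+\ip g\mu+\ip h\mu+\|g\|_\HH^2+\|h\|_\HH^2+\phi(h).
\]
This is the claim. \QED

\subsection{Proof of Corollary \ref{C1}}

For $\mu\in\M_+$, the number of counted cubes of level $j$ is at most $\min(C2^{jd},|\mu|2^{-jH})$. Summing over $j$ gives $N(\mu)\le C|\mu|^\theta$. Since $\W\le\B$, Lemma \ref{L2} also yields the following bound, which we need later:
\begin{equation}\label{apriori}
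\W(\mu)\le C(1+|\mu|^\theta),\qquad\mu\in\M_+ .
\end{equation}

Now let $\mu=\mu_f$. If its support has at least $n$ points, there are $n$ disjoint dyadic cubes of positive mass. At every finer level $j$, each contains a cube of mass at least $C_n^{-1}2^{-jd}$. Hence $N(u\mu)\ge n(d+H)^{-1}\log_2u-C_n'$. If the support is finite, clearly $N(u\mu)=O(\log u)$. With Theorem \ref{T2} this proves (i) and (ii).

In case (iii), at most $C2^{j\delta}$ cubes of level $j$ have positive mass, and at least $C^{-1}2^{j\delta}$ of them have mass at least $C^{-1}2^{-j\delta}$. So $N(u\mu)\asymp u^{\delta/(\delta+H)}$. \QED

\subsection{Proof of Theorem \ref{T3}}

\underline{Step 1: only the principal part matters.} Let $X$ and $X'$ satisfy {\bf A1} and {\bf A2} on $K$ with the same function $a$. For every $\ve>0$,
\[
\En_X(\nu)\le(1+\ve)^2\En_{X'}(\nu)+C_\ve\|\nu\|^2_{-\beta-1}.
\]
The last term is the variance functional of a Mat\'ern field of index $H+1$. Apply {\bf G3} and Lemma \ref{LA}(a),(b),(c), and use \eqref{apriori} for this smoother field. This gives
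\[
\W_X(\mu)\le(1+\ve)\W_{X'}(\mu)+C_\ve\bigl(1+|\mu|^{d/(d+H+1)}\bigr).
\]
Exchanging $X$ and $X'$ and using \eqref{apriori} again, we conclude that for every $\ve>0$,
\begin{equation}\label{princ}
|\W_X(\mu)-\W_{X'}(\mu)|\le\ve|\mu|^\theta+C_\ve,\qquad\mu\in\M_+ .
\end{equation}

We apply this to a model with a finite range of dependence. Let $\chi$ be a smooth non-negative radial function supported in the ball of radius $1/2$, normalised by $\int_0^\infty r^{2\beta-1}|\hat\chi(r\xi)|^2dr=1$ for $|\xi|=1$. For $b>0$ let $Y_b$ be the stationary Gaussian field with
\[
\En_{Y_b}(\nu)=(2\pi)^{-d}\int|\hat\nu|^2\,\mathfrak f_b\,d\xi,\qquad\mathfrak f_b(\xi)=\int_0^br^{2\beta-1}|\hat\chi(r\xi)|^2dr .
\]
The function $\mathfrak f_b$ is positive and continuous, it increases with $b$, and $|\xi|^{2\beta}\mathfrak f_b(\xi)\to1$ as $|\xi|\to\infty$. So $Y_b$ satisfies {\bf A1} and {\bf A2} with $a=1$ on every compact set. Its covariance vanishes at distances at least $b$, and $Y_b$ has the law of $b^HY_1(\cdot/b)$.

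Write $\W_b=\W_{Y_b}$. By Lemma \ref{LA}(a) it is defined for all compactly supported measures, and
\begin{equation}\label{scal}
\W_b(u\lambda_{bL})=\W_1(ub^{d+H}\lambda_L).
\end{equation}
By \eqref{princ}, for measures of mass $O(u)$ on a fixed compact set, $\W_b$ and $\W_V$ differ from $\W_1$ by $o(u^\theta)$. Multiplication by a smooth function is bounded in the Sobolev norms, so $aY_1$ satisfies {\bf A1} and {\bf A2} with the function $a$. Hence, for $\mu\in\M_+$ of mass $O(u)$,
\begin{equation}\label{red}
\W_X(\mu)=\W_1(a\mu)+o(u^\theta).
\end{equation}

\underline{Step 2: existence of the constant.} Let $\underline\kappa$ and $\overline\kappa$ be the lower and upper limits of $u^{-\theta}\W_1(u\lambda_1)$. Both lie in $(0,\infty)$, by Lemma \ref{L1} and \eqref{apriori}. By \eqref{scal} with $b=1/L$ and Step 1,
\begin{equation}\label{L}
\limsup_{v\to\infty}v^{-\theta}\W_1(v\lambda_L)=L^d\,\overline\kappa ,
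\end{equation}
and the same holds for the lower limits.

Fix $v$ and $L$. For $u\ge v$ put $b=(v/u)^{1/(d+H)}\le1$. The unit cube contains $\lfloor1/(b(L+1))\rfloor^d$ closed cubes of side $bL$ at mutual distances at least $b$. The restrictions of $Y_b$ to these cubes are independent. By {\bf G3}, Lemma \ref{LA}(b),(c),(d) and \eqref{scal},
\[
\W_1(u\lambda_1)\ge\W_b(u\lambda_1)\ge\Bigl\lfloor\frac1{b(L+1)}\Bigr\rfloor^d\W_1(v\lambda_L).
\]
Since $b^{-d}=(u/v)^\theta$, this gives $\underline\kappa\ge(L+1)^{-d}v^{-\theta}\W_1(v\lambda_L)$. Let $v\to\infty$ along a sequence that attains \eqref{L}, and then let $L\to\infty$. We obtain $\underline\kappa=\overline\kappa$. So the limit \eqref{kappa} exists and equals this number, which we denote by $\kappa$.

\underline{Step 3: absolutely continuous measures.} We identify densities with measures. We claim that for every compactly supported integrable $\varrho\ge0$,
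\begin{equation}\label{ac}
\lim_{u\to\infty}u^{-\theta}\W_1(u\varrho)=\kappa\int\varrho^\theta dt .
\end{equation}
Suppose first that $\varrho$ is constant on each of finitely many disjoint closed cubes and zero elsewhere. Replace $\W_1$ by $\W_b$, with $b$ smaller than the distances between the cubes. Then \eqref{ac} follows from Lemma \ref{LA}(d) and Step 2.

In general, choose such functions $\varrho_n\to\varrho$ in $L^1$, supported in a common compact set, and let $\ve_n=\|\varrho-\varrho_n\|_{L^1}$. Each of $\varrho,\varrho_n$ is at most the other plus $|\varrho-\varrho_n|$. So for $p,q>0$ with $p^2+q^2=1$, Lemma \ref{LA}(b),(e) and \eqref{apriori} give
\begin{align*}
\limsup_{u\to\infty}u^{-\theta}\W_1(u\varrho)&\le\frac\kappa p\int\varrho_n^\theta\,dt+\frac Cq\ve_n^\theta,\\
\kappa\int\varrho_n^\theta\,dt&\le\frac1p\liminf_{u\to\infty}u^{-\theta}\W_1(u\varrho)+\frac Cq\ve_n^\theta .
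\end{align*}
Letting $n\to\infty$ and then $p\to1$ proves \eqref{ac}.

\underline{Step 4: general measures.} Let $\mu\in\M_+$ have absolutely continuous part $\varrho$, and let $\nu_u\in\M_+$ satisfy $\nu_u/u\to\mu$ weakly. Let $k$ be a continuous, radially decreasing probability density supported in the unit ball, and put $k_\delta=\delta^{-d}k(\cdot/\delta)$. Since $Y_1$ is stationary, all translates of $\nu_u$ have the same value of $\W_1$. So Lemma \ref{LA}(b) gives
\[
\W_1(\nu_u)\le\W_1(\nu_u*k_\delta).
\]
The densities $u^{-1}\nu_u*k_\delta$ are supported in a fixed compact set and converge uniformly to $\mu*k_\delta$. By monotonicity and \eqref{ac},
\[
\limsup_{u\to\infty}u^{-\theta}\W_1(\nu_u)\le\kappa\int(\mu*k_\delta)^\theta dt .
\]
As $\delta\to0$, we have $\mu*k_\delta\to\varrho$ almost everywhere. The functions $(\mu*k_\delta)^\theta$ are bounded in $L^{1/\theta}$ and hence uniformly integrable. So the right-hand side tends to $\kappa\int\varrho^\theta dt$. On the other hand $\W_1(u\mu)\ge\W_1(u\varrho)$.

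Applying these facts to $a\nu_u$ and $a\mu$, and using \eqref{red}, we obtain
\begin{equation}\label{usc}
\limsup_{u\to\infty}u^{-\theta}\W_X(\nu_u)\le\lim_{u\to\infty}u^{-\theta}\W_X(u\mu)=\kappa\int(a\varrho)^\theta dt .
\end{equation}

\underline{Step 5: proof of \eqref{main}.} Let $\mu=\mu_f$ and $G(u)=\Pi(uf+g)-u^2I(f)-u\ip g\mu$. Completing the square in \eqref{dual} and using \eqref{KKT}, we find
\[
G(u)=\sup_{\nu\in\M_+}\Bigl\{\W_X(\nu)+\ip g{\nu-u\mu}-\tfrac12\En(\nu-u\mu)-u\ip{\Sigma\mu-f}\nu\Bigr\}.
\]
The choice $\nu=u\mu$ gives $G(u)\ge\W_X(u\mu)\ge0$. By \eqref{usc} this is the lower bound in \eqref{main}.

By Theorem \ref{T2}, $G(u)$ is finite. Let $\nu_u$ attain the supremum up to an error of $1$, and put $x_u=\En(\nu_u-u\mu)^{1/2}$. Since $\Sigma\mu\ge f$ and $\ip g{\nu_u-u\mu}\le\|g\|_\HH x_u$,
\begin{equation}\label{near}
0\le G(u)\le\W_X(\nu_u)+\|g\|_\HH^2+1-\tfrac14x_u^2 .
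\end{equation}
Constant functions belong to $\HH$, so $|\nu_u|\le u|\mu|+Cx_u$. Then \eqref{apriori} and \eqref{near} give $x_u=O(u^{\theta/2})$. Thus $\nu_u/u$ has bounded mass and tends to $\mu$ in $\|\cdot\|_{-\beta}$, hence weakly. The upper bound in \eqref{main} now follows from \eqref{near} and \eqref{usc}.

\underline{Step 6: proof of \eqref{profile}.} Put $U=u\int\psi(X-uf-g)\,d\mu$ and $y=u(\Sigma\mu-f)-g$. By \eqref{CM}, $\Lambda(u\mu,y)=G(u)$. For real $x$ with $|x|\sup|\psi|<1$, {\bf G2} gives
\[
\log\E{e^{-xU}\mid X\ge uf+g}=\Lambda(u\mu,y)-\Lambda(u(1+x\psi)\mu,y)\le G(u)-\W_X(u(1+x\psi)\mu).
\]
By \eqref{main} and \eqref{usc}, the right-hand side divided by $u^\theta$ converges to
\[
-\kappa\int\bigl((1+x\psi)^\theta-1\bigr)(a\rho)^\theta dt=-x\theta\kappa\int\psi(a\rho)^\theta dt+O(x^2).
\]
Markov's inequality, applied with small $x$ of either sign, proves \eqref{profile}. \QED

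\subsection{Proof of Corollary \ref{C2}}

The decay of the spectral density gives $\sigma^2(t)=O(t^\gamma)$ for some $\gamma>0$. So Proposition \ref{P1} applies, and its proof shows that $-\log\mathcal P_S(u,T)=\Pi(u+g)+O(\log u)$, where $K=[S,S+T]$ and $g(t)=ct$. By Proposition \ref{P2}, {\bf A1} and {\bf A2} hold on $K$, and in particular $g\in\HH$. The expansion follows from Theorem \ref{T3} with $f=1$ and $\mu_f=\mu_*/\sigma_*^2$.

The last assertion follows from Theorem \ref{T2}. Indeed, by the proof of Corollary \ref{C1}, $N(u\mu_f)=O(\log u)$ if the support of $\mu_f$ is finite, and $N(u\mu_f)/\log u\to\infty$ otherwise. \QED

\section{Appendix}

We collect the properties of the functional \eqref{W}. Most of them rest on the fact that the shift $y$ is arbitrary, so that it can absorb any process on which we condition.

\begin{lem}\label{LA}
Let $X$ and $X'$ be independent centered Gaussian processes with continuous sample paths on $K$. All measures below belong to $\M_+$.\\
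(a) $\W(\mu)$ does not change if $K$ is replaced by a closed subset that carries $\mu$. For positive $a\in C(K)$ we have $\W_{aX}(\mu)=\W_X(a\mu)$.\\
(b) $\W$ is non-decreasing, and $\W(v\mu)\le v\W(\mu)$ for $v\ge1$. If $\mu=\int\mu_x\,k(dx)$ for a probability measure $k$, then $\W(\mu)\ge\inf_x\W(\mu_x)$.\\
(c) $\W_X\le\W_{X+X'}\le\W_X+\W_{X'}$.\\
(d) If $\mu_1,\dots,\mu_n$ are carried by disjoint closed sets on which the restrictions of $X$ are independent, then $\W(\sum_i\mu_i)=\sum_i\W(\mu_i)$.\\
(e) If $p,q>0$ and $p^2+q^2=1$, then $\W(\mu_1+\mu_2)\le p^{-1}\W(\mu_1)+q^{-1}\W(\mu_2)$.\\
(f) If $X=\mathcal Ne$ with $e\in C(K)$ and $|e|\le b$, then $\W(\mu)\le C+\log(1+b|\mu|)$ for an absolute constant $C$.
\end{lem}

{\bf Proof of Lemma \ref{LA}:} (a) Let the closed set $F$ carry $\mu$. Dropping the constraint outside $F$ can only decrease $\Lambda$. Conversely, extend $y\in C(F)$ continuously to $K$, and put $y_n=y+\ve+n\dist(\cdot,F)$. If $X+y\ge0$ on $F$, then $X+y_n\ge0$ on $K$ for all large $n$. By Fatou's lemma, $\limsup_n\Lambda(\mu,y_n)$ exceeds the value of $\Lambda(\mu,y)$ computed on $F$ by at most $\ve|\mu|$. The second claim follows by replacing $y$ with $ay$.

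(b) Monotonicity is clear. H\"older's inequality gives $\Lambda(\mu,y)\ge\int\Lambda(\mu_x,y)\,k(dx)$, which proves the last claim. It also shows that $\W$ is concave. Since $\W(0)\ge0$, the bound on $\W(v\mu)$ follows.

(c) Conditioning on $X'$ gives
\[
e^{-\Lambda_{X+X'}(\mu,y)}=\E{e^{-\Lambda_X(\mu,y+X')}}\le e^{-\W_X(\mu)}.
\]
Restricting the expectation to $\{X+y\ge0,\ X'+y'\ge0\}$ gives $\Lambda_{X+X'}(\mu,y+y')\le\Lambda_X(\mu,y)+\Lambda_{X'}(\mu,y')$.

(d) By (a) we may take for $K$ the union of the closed sets. The expectation in \eqref{W} then factorises, and $y$ can be chosen separately on each set.

(e) Let $W,Z$ be independent copies of $X$. Then so are $X_1=pZ+qW$ and $X_2=qZ-pW$. Given $y_1,y_2\in C(K)$, put
\[
z_1=(y_1+qW)/p,\qquad z_2=(y_2-pW)/q,\qquad z=\min(z_1,z_2).
\]
Then $X_1+y_1=p(Z+z_1)$ and $X_2+y_2=q(Z+z_2)$. Both are non-negative if and only if $Z+z\ge0$. Moreover,
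\[
\ip{X_1+y_1}{\mu_1/p}+\ip{X_2+y_2}{\mu_2/q}\ge\ip{Z+z}{\mu_1+\mu_2}.
\]
Conditioning on $W$, we obtain
\[
e^{-\Lambda(\mu_1/p,\,y_1)-\Lambda(\mu_2/q,\,y_2)}\le\E{e^{-\Lambda(\mu_1+\mu_2,\,z)}}\le e^{-\W(\mu_1+\mu_2)} .
\]
Hence $\W(\mu_1+\mu_2)\le\W(\mu_1/p)+\W(\mu_2/q)$, and (b) gives the claim.

(f) Use $\W\le\B$ with the constant function $m=b/(1+b|\mu|)$. \QED

\end{document}
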